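\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pp}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

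\title[One Determining Node]{One Determining Node for Navier-Stokes and $\alpha$ Models with Generic Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier-Stokes equations in two and three dimensions, on a torus or in a bounded domain with no-slip walls, together with the Leray-$\alpha$, Navier-Stokes-$\alpha$ and modified Leray-$\alpha$ models on a torus. The known bounds on the number of determining nodes for these systems grow with the Grashof number. We prove that for a generic time-independent force, of any size, one component of the velocity at one prescribed point is determining. In fact, finitely many equally spaced readings of this component distinguish any two complete solutions that obey a given enstrophy bound. For the two-dimensional Navier-Stokes equations and for the $\alpha$ models, this gives a Takens-type embedding of the global attractor in which the observable is fixed in advance and only the force is perturbed. The proof has two parts. A counting argument shows that, for a generic force, the Taylor coefficients of solutions satisfy only finitely many independent polynomial relations. A transport equation along complex null lines then shows that two flows with the same signal would satisfy too many.
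\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}\label{s:intro}

A turbulent flow has a great many active degrees of freedom, yet it is often observed through a single probe that records one component of the velocity. Since the work of Takens~\cite{Ta81} it has been customary to treat such a time series as a faithful image of the whole flow. The rigorous theory of the Navier-Stokes equations (NSE) asks for much more data. It shows that finitely many measurements determine the long-time behavior, but their number grows with the strength of the forcing.

The same is true of the $\alpha$ models of turbulence, which are globally well posed in three dimensions. These include the Navier-Stokes-$\alpha$ (NS-$\alpha$) model~\cite{FHT02}, the Leray-$\alpha$ model~\cite{CHOT05} and the modified Leray-$\alpha$ (ML-$\alpha$) model~\cite{ILT06}. Holst, Lunasin and Tsogtgerel~\cite{HLT10} placed them in a three-parameter family. For dissipation of order $2\theta$ in dimension $n$, they constructed determining operators of rank about $G^{n/\theta}$, where $G$ is the Grashof number.

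We consider four members of that family with $\theta=1$, written as
\begin{equation}\label{e:pde}
\pp_tu-\nu\Delta u+Q(u,u)+\nabla p=f(x),\qquad \nabla\cdot u=0,
\end{equation}
in dimension $n\in\{2,3\}$. The physical velocity is $\bar u=\cS u$, where $\cS=I$ for the NSE and $\cS=(I-\alpha^2\Delta)^{-1}$ for the $\alpha$ models. The nonlinearities are listed in Table~\ref{t:spec}. A \emph{probe} is a functional
\begin{equation}\label{e:probe}
\ell(u)=e\cdot\bar u(x_0),
\end{equation}
where $x_0$ is an interior point and $e\in\R^n$ is a unit vector.

\begin{table}[ht]
\caption{\footnotesize The models considered. The constants $\kappa$, $a$, $b$ are used from \S\ref{ss:null} on.}\label{t:spec}
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
Model & NSE & Leray-$\alpha$ & NS-$\alpha$ & ML-$\alpha$\\ \hline
$Q(u,v)$ & $(u\cdot\nabla)v$ & $(\bar u\cdot\nabla)v$ & $(\bar u\cdot\nabla)v+\sum_jv_j\nabla\bar u_j$ & $(u\cdot\nabla)\bar v$\\
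$\kappa$ & 0 & 1 & 1 & 1\\
$(a,b)$ & $(1,1)$ & $(1,\frac12)$ & $(1,1)$ & $(0,\frac12)$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Determining modes were introduced by Foias and Prodi~\cite{FP67}, and determining nodes by Foias and Temam~\cite{FT84}. For the periodic 2D NSE, Jones and Titi~\cite{JT93} showed that $O(G)$ nodes suffice. General determining operators are treated in~\cite{CJT97,HT97,HLT10}, and a recent result of this kind is~\cite{CJ26}. It is a long-standing question whether the number of nodes has to grow with $G$ at all. In one space dimension it need not: two nodes suffice for the Ginzburg-Landau equation~\cite{Ku92} and four for the Kuramoto-Sivashinsky equation~\cite{FK95}. Those proofs rely on the fact that nearby nodes enclose a short interval, which has no analogue in higher dimensions.

A second line of work starts from the dimension of the attractor. Friz and Robinson~\cite{FR01} and Kukavica and Robinson~\cite{KR04} parametrize the attractor by values at points in general position, in number proportional to its dimension. Delay embedding theorems~\cite{Ta81,SYC91,Ro05} use one observable, and Kalantarov, Kostianko and Zelik~\cite{KKZ23} deduce that one functional is determining. In these results the observable is a generic nonlinear function of the state, so they say nothing about \eqref{e:probe}. Navarrete and Viswanath~\cite{NV20} fix the observable, but work with maps in finite dimensions and perturb them by general polynomials.

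Our main goal is to show that one probe is enough. Fix any viscosity and any probe $\ell$. We prove that for all $f$ in a residual subset of $L^2$, of $H^s$, or of $C^\infty$, any two solutions with bounded enstrophy satisfy
\[
\lim_{t\to\infty}\ell\big(u(t)-v(t)\big)=0\quad\Longrightarrow\quad\lim_{t\to\infty}\|u(t)-v(t)\|_{H^1}=0 .
\]
For the 2D NSE and the $\alpha$ models the enstrophy is always bounded, and finitely many equally spaced readings of $\ell$ embed the global attractor in a Euclidean space. The precise statements are Theorem~\ref{t:main} and Corollary~\ref{c:main}. To our knowledge, no bound independent of $G$ on the number of determining nodes was known for any of these equations, even for generic forces.

The difficulty is that a steady force adds the same vector to the equation at every point of phase space. It cannot act on one solution and leave another alone. We use the fact that the response to a rapidly oscillating force depends, through its lower order terms, on the flow near the probe. The main step is to prove that the responses of distinct states are linearly independent. Our counting argument is modelled on~\cite{SYC91}, with a covering lemma from the theory of exponential attractors~\cite{EMZ00}. The use of large complex null frequencies is borrowed from complex geometrical optics~\cite{SU87}, although here it is purely algebraic.

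The paper is organized as follows. In \S\ref{s:prelim} we fix notation and recall the standard theory. In \S\ref{s:resp} we define the response symbol (\S\ref{ss:symbol}), compute it along null directions (\S\ref{ss:null}), and use it to describe the solutions of the perturbed equation (\S\ref{ss:pert}). In \S\ref{s:gen} we bound the number of relations among Taylor coefficients (\S\ref{ss:rel}) and prove the independence of the responses (\S\ref{ss:indep}). The main results are in \S\ref{s:det}. Appendix~\ref{s:app} contains supporting material.

\section{Notation and preliminary material}\label{s:prelim}

Let $\Omega$ be the torus $\TT^n=(\R/2\pi\Z)^n$. For the NSE we also allow a bounded connected open set with smooth boundary, with $u=0$ on $\pp\Omega$. The domain and the numbers $\nu,\alpha>0$ are fixed, and all constants may depend on them. On the torus, conditions involving $\pp\Omega$ are void.

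Let $V^0$ be the $L^2$-closure of the smooth divergence-free fields with zero mean, respectively with compact support. Let $P$ be the orthogonal projector onto $V^0$, let $A=-P\Delta$ be the Stokes operator, and let $V^\gamma=D(A^{\gamma/2})$, with norm $\|\cdot\|_\gamma$. With $B=PQ$, equation \eqref{e:pde} becomes
\begin{equation}\label{e:op}
\pp_tu+\nu Au+B(u,u)=f .
\end{equation}
Solutions are always strong solutions, continuous in $V^1$. The spaces of forces are $\cF^s=H^s\cap V^0$ for integers $s\ge0$, and the Fr\'echet space $\cF^\infty=C^\infty(\overline\Omega)\cap V^0$, which is dense in each $\cF^s$. A set is \emph{residual} if it contains a countable intersection of open dense sets.

For $R\in\N$ and $f\in V^0$, put
\[
\cK_R(f)=\{u:\ u\text{ solves \eqref{e:op} on }\R,\ \|u(t)\|_1\le R\text{ for all }t\}.
\]
A \emph{state} is a value $u(t)$ of such a solution. For the 2D NSE and the $\alpha$ models, every solution is eventually bounded in $V^1$, and for large $R$ the states form the global attractor, which is compact in $V^1$. This follows from~\cite{Te88,FHT02,CHOT05,ILT06} and parabolic smoothing. For the 3D NSE we assume nothing about global regularity.

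The following facts are classical; see Appendix~\ref{ss:standard}.

\begin{proposition}\label{p:basic}
For each $R$ there are $\tau=\tau(R)>0$ and $L=L(R)$ such that the following hold for forces with $\sup_t\|f(t)\|_0\le R$. In a), b) and d) the force may depend on time.

a) If $\|u(0)\|_1\le2R$, the solution exists on $[0,4\tau]$ and satisfies $\|u(t)\|_1\le\|u(0)\|_1+R$ there. Two such solutions, with forces $f$ and $f'$, satisfy
\[
\sup_t\|u-u'\|_1\le L\big(\|u(0)-u'(0)\|_1+\sup_t\|f-f'\|_0\big).
\]
If $f=f'$, then also $\|u(\tau)-u'(\tau)\|_{5/4}\le L\|u(0)-u'(0)\|_1$.

b) Let $u_j$ be solutions with $\|u_j\|_1\le R$ on intervals exhausting $\R$, whose forces converge to $f\in V^0$ locally uniformly in time. Then a subsequence converges in $V^1\cap C(\overline\Omega)$, locally uniformly in time, to an element of $\cK_R(f)$.

c) Distinct elements of $\cK_R(f)$ differ at every time. An element that is not steady is injective on $[0,\tau]$.

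d) Let a solution be bounded in $V^1$ on an interval $I$, and let its force be bounded in $C^s(\overline\Omega\times I)$. Then $u$ and $\bar u$ are bounded in $C^{s-2}$, jointly in $(x,t)$, at any positive distance from the left end of $I$. The bound depends only on $s$, that distance, and the two given bounds.

e) If $f=Pf_1$, with $f_1$ a polynomial (trigonometric, on the torus), then all states are real analytic in $\Omega$.
\end{proposition}

\section{Response to oscillating forces}\label{s:resp}

\subsection{The response symbol}\label{ss:symbol}

The dot product is extended bilinearly to $\CC^n$. A \emph{symbol} is a formal sum $w=\sum_{j\le j_0}w_j(x,t,\xi)$. Here $w_j$ is homogeneous of degree $j$ in $\xi\in\CC^n$, and is a polynomial in $\xi$, with coefficients smooth in $(x,t)$, divided by a power of $\xi\cdot\xi$. The \emph{degree} of $w$ is the largest $j$ with $w_j\neq0$. We write $w_{\ge-J}$ for the sum of the terms of degree at least $-J$.

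Conjugation by $e^{\xi\cdot x}$ turns $\nabla$ and $\Delta$ into
\[
\nabla^\xi=\xi+\nabla,\qquad \Delta^\xi=\xi\cdot\xi+2\xi\cdot\nabla+\Delta .
\]
On symbols, $\Delta^\xi$ and $I-\alpha^2\Delta^\xi$ are invertible by Neumann series. This defines $\cS^\xi$, and also $P^\xi=I-\nabla^\xi(\Delta^\xi)^{-1}\nabla^\xi\cdot$.

Let $z$ be a smooth solution. Let $Q_zw$ denote $Q(z,w)+Q(w,z)$, with $\nabla$ and $\cS$ replaced by $\nabla^\xi$ and $\cS^\xi$ wherever they act on $w$. Given a constant antisymmetric complex matrix $\Theta$ and a smooth cutoff $\chi(x,t)$ with compact support in $x$, the field $\Theta\nabla(\chi e^{\xi\cdot x})$ is divergence free. The linearized equation with this force has the formal solution $e^{\xi\cdot x}w$, where
\begin{equation}\label{e:formal}
\pp_tw-\nu\Delta^\xi w+P^\xi Q_zw=\Theta\nabla^\xi\chi .
\end{equation}
Indeed, $(\nu\Delta^\xi)^{-1}(\pp_t+P^\xi Q_z)$ lowers degrees and preserves the condition $\nabla^\xi\cdot w=0$. Hence \eqref{e:formal} has a unique solution, given by a Neumann series. It has degree at most $-1$ and satisfies $\nabla^\xi\cdot w=0$. The coefficients of $w_{-j}$ are universal polynomials in the space-time derivatives of $\bar z$ and $\chi$ of order at most $j+2$, and are linear in $\chi$ and in $\Theta$.

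Where $\chi=1$, we call
\[
\sigma[z](x,t,\xi)\,\Theta=\cS^\xi w
\]
the \emph{response symbol}. For a given time-independent force, its value at time $t$ depends only on $z(t)$, and we also write it as $\sigma[z(t)](x,\xi)$.

\begin{lemma}\label{l:param}
For $J\in\N$ and $\eta\in\Z^n\setminus\{0\}$ there is a complex divergence-free field $y$, with zero mean and supported in the support of $\chi$, such that at each time $\|y\|_{C^1}\le C$ and
\begin{gather*}
\big\|\pp_ty+\nu Ay+B(z,y)+B(y,z)-\Theta\nabla(\chi e^{i\eta\cdot x})\big\|_0\le C|\eta|^{1-J},\\
\big\|\bar y-e^{i\eta\cdot x}(\cS^\xi w)_{\ge-J}(i\eta)\big\|_{C^0}\le C|\eta|^{1-J}.
\end{gather*}
The constant depends only on $J$, $|\Theta|$ and the $C^{J+10}$ norms of $\bar z$ and $\chi$. The field $y$ vanishes at each time at which $\chi$ vanishes to infinite order. It is independent of time if $z$ and $\chi$ are.
\end{lemma}

\begin{proof}
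The antisymmetric symbol $\Psi^{jk}=(\Delta^\xi)^{-1}(\nabla^\xi_kw^j-\nabla^\xi_jw^k)$ satisfies $\sum_k\nabla_k^\xi\Psi^{jk}=w^j$. Put
\[
y^j=\sum_k\pp_k\big(e^{i\eta\cdot x}\Psi^{jk}_{\ge-J-1}(i\eta)\big).
\]
Then $y$ is divergence free, and $y=e^{i\eta\cdot x}w'(i\eta)$ for a finite symbol $w'$ with $\deg(w-w')\le-J-1$. For the $\alpha$ models, $I-\alpha^2\Delta$ maps $e^{i\eta\cdot x}(\cS^\xi w')_{\ge-J-2}$ to $y+O(|\eta|^{-J-1})$. So this field differs from $\bar y$ by $O(|\eta|^{-J-1})$ in $H^2\subset C^0$, which gives the second estimate.

Now substitute the truncated series in \eqref{e:formal}, truncating the pressure $(\Delta^\xi)^{-1}\nabla^\xi\cdot Q_zw$ at degree $-J$. Apart from the error in $\bar y$ just estimated, what remains is a gradient, which $P$ removes, and finitely many terms of degree at most $1-J$.
\end{proof}

\subsection{Null directions}\label{ss:null}

Let $e_1,\dots,e_n$ be the standard basis, and put $\cZ=\{e_j\pm ie_k:j<k\}$. These vectors satisfy $\zeta\cdot\zeta=0$, and $\zeta\cdot\zeta^*\ne0$ for distinct $\zeta,\zeta^*\in\cZ$. They span $\CC^n$, and the matrices $\zeta\otimes\zeta$ span the trace-free symmetric matrices.

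For $\zeta\in\cZ$, and with the constants of Table~\ref{t:spec}, put
\[
D=\zeta\cdot\nabla,\qquad U=\frac{\zeta\cdot\bar z}{2\nu},\qquad \cT=\big(D^2-aUD-(a-b)(DU)\big)D^\kappa .
\]
In the ring of formal series in $D^{-1}$, write
\[
\cT^{-1}=\sum_{j\ge0}E_j^\zeta[z]\,D^{-2-\kappa-j}.
\]
Then $E_0^\zeta=1$, and $E_j^\zeta$ is a polynomial in $U,DU,D^2U,\dots$ with rational coefficients. We also use the generating series
\[
E^\zeta[z](x,h)=\sum_{j\ge0}E_j^\zeta[z](x)\,\frac{h^{1+\kappa+j}}{(1+\kappa+j)!}.
\]
For a function $\phi$, let $\tilde\phi(x,h)=\sum_l(-h)^lD^l\phi(x)/l!$ be the formal Taylor series of $\phi(x-h\zeta)$.

\begin{lemma}\label{l:null}
a) The series $E=E^\zeta[z]$ satisfies
\begin{equation}\label{e:ode}
\pp_h^2E-a\tilde U\pp_hE-b(\pp_h\tilde U)E=\kappa,\qquad E|_{h=0}=0,\quad\pp_hE|_{h=0}=1-\kappa .
\end{equation}

b) Let $\zeta^*\in\cZ\setminus\{\zeta\}$ and $\zeta^\circ=\zeta^*/(\zeta\cdot\zeta^*)$, and substitute
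\begin{equation}\label{e:plane}
\xi=\rho\zeta+\lambda\zeta^\circ,\qquad \Theta=\zeta\otimes\zeta^\circ-\zeta^\circ\otimes\zeta .
\end{equation}
Each homogeneous term of a symbol becomes a Laurent polynomial in $(\rho,\lambda)$, and
\[
\sigma[z]\Theta=c\,\rho^{-\kappa}\,\zeta\sum_{j\ge0}E_j^\zeta[z]\,\lambda^{-1-\kappa-j}+O(\rho^{-\kappa-1}).
\]
Here $c\ne0$ does not depend on $z$, and $O(\rho^k)$ denotes a series with no power of $\rho$ above the $k$-th.
\end{lemma}

\begin{proof}
a) Associate with $K=\sum_{l\ge0}K_lD^{-l-1}$ the kernel $\sum K_lh^l/l!$. The rule $D^{-l-1}\phi=\sum_k\binom{-l-1}{k}(D^k\phi)D^{-l-1-k}$ shows that the kernel of $K\phi$ is that of $K$ multiplied by $\tilde\phi$. The kernel of $KD-K_0$ is the $h$-derivative of that of $K$. Apply these rules to
\[
\cT^{-1}\big(D^2-aUD-(a-b)(DU)\big)=D^{-\kappa}.
\]
The result is $\pp_h^2E-a\pp_h(\tilde UE)+(a-b)(\pp_h\tilde U)E=\kappa$, which is \eqref{e:ode}.

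b) We have $\xi\cdot\xi=2\rho\lambda$ and $\Theta\xi=\rho\zeta-\lambda\zeta^\circ$. With $D_\lambda=\lambda+D$,
\[
\nabla^\xi=\rho\zeta+O(1),\qquad\Delta^\xi=2\rho D_\lambda+O(1),\qquad \cS^\xi=(-2\alpha^2\rho D_\lambda)^{-\kappa}+O(\rho^{-\kappa-1}).
\]
For NS-$\alpha$, replace the term $\sum_jz_j\nabla^\xi(\cS^\xi w)^j$ of $Q_zw$ by $-\sum_j(\cS^\xi w)^j\nabla z_j$. The two differ by a gradient, so $P^\xi Q_zw$ is unchanged.

Let $w=O(1)$ and $\nabla^\xi\cdot w=0$. We use the identity $\nabla\cdot((v\cdot\nabla)v')=\sum\pp_jv_k\,\pp_kv'_j$, valid for divergence-free $v'$. In all four cases it gives
\[
Q_zw=2\nu a\rho\,Uw+O(1),\qquad \nabla^\xi\cdot Q_zw=\rho\,Y\cdot w+O(1).
\]
Here $Y=2\nabla(\zeta\cdot\bar z)$ for the NSE, $Y=\nabla(\zeta\cdot\bar z)+D\bar z$ for NS-$\alpha$, and $Y=\nabla(\zeta\cdot\bar z)$ for the other two models. In each case $\zeta\cdot Y=4\nu b\,DU$.

It follows that $P^\xi Q_zw=O(\rho)$. The Neumann series then shows that the solution of \eqref{e:formal} with $\chi=1$ is $O(1)$. Its coefficient $w^*$ of $\rho^0$ is the unique Laurent series in $\lambda^{-1}$ solving
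\[
-2\nu D_\lambda w^*+2\nu aUw^*-\tfrac12\zeta D_\lambda^{-1}(Y\cdot w^*)=\zeta .
\]
Therefore $w^*=\zeta\psi$, where $D_\lambda\psi-aU\psi+bD_\lambda^{-1}(\psi\,DU)=-1/(2\nu)$. Applying $D_\lambda$ gives $\cT_\lambda D_\lambda^{-\kappa}\psi=-\lambda/(2\nu)$, where $\cT_\lambda$ is $\cT$ with the operator $D$ replaced by $D_\lambda$. Since $\cT_\lambda^{-1}1=\sum_jE_j^\zeta\lambda^{-2-\kappa-j}$, the claim follows.
\end{proof}

\subsection{Solutions of the perturbed equation}\label{ss:pert}

Fix $f_0\in\cF^\infty$ with $\|f_0\|_0<R$, a finite set $H\subset\Z^n\setminus\{0\}$, and $\chi\in C_c^\infty(\Omega)$ equal to one near a compact set $\Omega'$. Let $\Theta=(\Theta_\eta)_{\eta\in H}$ range over the unit ball in the space of tuples of antisymmetric complex matrices. For $s\in4\N$ and $N\in\N$, put
\begin{equation}\label{e:g}
\eps=N^{-s},\qquad g_\Theta=\frac\eps N\re\sum_{\eta\in H}\Theta_\eta\nabla\big(\chi e^{iN\eta\cdot x}\big).
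\end{equation}
As $N\to\infty$, these forces stay bounded in $C^s$ and tend to zero in $C^{s-1}$.

\begin{proposition}\label{p:net}
There is $d_0$, depending only on $R$, with the following property. Let $K\in\N$, let $s$ be large in terms of $K$, and let $N$ be large. Then there is a set $\mathcal N$ of at most $C\eps^{-d_0}$ solutions with force $f_0$, bounded by $C$ in $C^{s-2}(\overline\Omega\times[0,\tau])$, such that for every $\Theta$ and every $u\in\cK_R(f_0+g_\Theta)$ some $z\in\mathcal N$ satisfies:
\begin{itemize}
\item[i)] $\|\bar u-\bar z\|_{C^{s/2}(\overline\Omega\times[0,\tau])}\le C\eps^{1/3}$;
\item[ii)] on $\Omega'\times[0,\tau]$, together with the $x$-derivatives of order at most $K$,
\[
\bar u=\bar z+\frac\eps N\re\sum_{\eta\in H}e^{iN\eta\cdot x}\sigma[z]_{\ge-s/2}(iN\eta)\Theta_\eta+O(\eps^{5/4}).
\]
\end{itemize}
The constants do not depend on $N$, $\Theta$ or $u$.
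\end{proposition}

\begin{remark}
Two features are essential below. The set $\mathcal N$ does not depend on $\Theta$, and the exponent $d_0$ does not depend on $s$, $K$ or $H$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{p:net}]
We switch the perturbation off smoothly. Fix a smooth $\beta:\R\to[0,1]$ with $\beta=1$ on $(-\infty,-\tau]$ and $\beta=0$ on $[0,\infty)$. For $u\in\cK_R(f_0+g_\Theta)$ and $T\in\R$, let $u^T$ be the solution with force $f_0+\beta(t-T)g_\Theta$ that equals $u$ for $t\le T-\tau$. By Proposition~\ref{p:basic}, it exists up to time $T+3\tau$, is bounded by $2R$ in $V^1$, and is uniformly bounded in $C^{s-2}$.

We first compare two such solutions. Let $v,v'$ be among $u$ and the $u^T$, on an interval of length at most $4\tau$. Suppose that they agree with $u$ at the left end, and that their forces differ by $\beta_1(t)g_\Theta$, where $\beta_1$ vanishes to infinite order at that end. Apply Lemma~\ref{l:param} around $v$, with cutoff $\beta_1\chi$ and $J=s/2$, to each term of \eqref{e:g}, and let $y$ be the resulting real field. Since $\|y\|_{C^1}\le C\eps$, the sum $v+y$ solves the equation of $v'$ with an error $O(\eps N^{-s/2}+\eps^2)$ in $V^0$. Proposition~\ref{p:basic}a) gives
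\begin{equation}\label{e:compare}
\sup_t\|v'-v-y\|_1\le\delta:=C\eps^{3/2}.
\end{equation}

Let $\Pi$ be the set of all $u^T(T)$, as $\Theta$, $u$ and $T$ vary. Let $S$ be the time-$\tau$ map for the force $f_0$. Apply \eqref{e:compare} to $v=u^{T-\tau}$ and $v'=u^T$ on $[T-2\tau,T]$. Here $\beta_1$ also vanishes to infinite order at $T$, so $y(T)=0$ and
\[
\big\|u^T(T)-S\big(u^{T-\tau}(T-\tau)\big)\big\|_1\le\delta .
\]
By Lemma~\ref{l:cover} with $X=V^1$ and $X_1=V^{5/4}$, the set $\Pi$ is covered by $C\eps^{-d_0}$ balls of radius $8\delta$ centered in $\Pi$, where $d_0$ depends only on $L(R)$. Let $\mathcal N$ consist of the solutions with force $f_0$ that start from the centers at time $-2\tau$.

Given $u$, put $v=u^{-2\tau}$. There is $z\in\mathcal N$ with $\|v-z\|_1\le C\delta$ on $[-2\tau,\tau]$. On $[0,\tau]$, interpolation with the $C^{s-2}$ bounds gives, for large $s$,
\begin{equation}\label{e:vz}
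\|\bar v-\bar z\|_{C^K}\le C\eps^{5/4},\qquad\|\bar v-\bar z\|_{C^{s/2+K+2}}\le C\eps^{1/2}.
\end{equation}
Also $\|u-v\|_1\le C\eps$, so i) follows by the same interpolation.

Finally, apply \eqref{e:compare} to $v$ and $v'=u$ on $[-3\tau,\tau]$, noting that $\beta_1=1$ for $t\ge-2\tau$. Let $w_\eta$ be the solution of \eqref{e:formal} around $v$ with matrix $\Theta_\eta$. For $t\in[0,\tau]$, the field
\[
\bar u-\bar v-\frac\eps N\re\sum_\eta e^{iN\eta\cdot x}(\cS^\xi w_\eta)_{\ge-s/2}(iN\eta)
\]
is $O(\eps^{3/2})$ in $L^2$ and bounded in $C^{s/4}(\overline\Omega)$. Hence it is $O(\eps^{5/4})$ in $C^K(\overline\Omega)$ for large $s$. By \eqref{e:vz}, replacing $v$ by $z$ costs $O(\eps^{5/4}+\eps^{3/2}N^K)$. This proves ii).
\end{proof}

\section{Generic forces}\label{s:gen}

\subsection{Relations among Taylor coefficients}\label{ss:rel}

Let $f\in\cF^\infty$ with $\|f\|_0<R$. A \emph{configuration} consists of $u,v\in\cK_R(f)$, a point $x_0\in\Omega$, a time $T\in[0,\tau(R)]$, and a vector $y\in\R^d$ of auxiliary parameters. Its \emph{coordinates} are the components of $y$ and of
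\[
\pp_x^\gamma\bar u(x_0,\omega T),\qquad\pp_x^\gamma\bar v(x_0,\omega T),\qquad\gamma\in\N_0^n,\quad\omega\in\Q\cap[0,1].
\]
Let $F$ be a polynomial in finitely many coordinates, with coefficients in the countable field $\Q(\nu)$. We call $F$ a \emph{relation} if it vanishes at the configuration. Its \emph{differential} is its first variation in the direction of the response:
\begin{equation}\label{e:dF}
dF=\sum_{z=u,v}\ \sum_{\gamma,\omega}\frac{\pp F}{\pp(\pp_x^\gamma\bar z(x_0,\omega T))}\cdot\big((\nabla^\xi)^\gamma\sigma[z]\big)(x_0,\omega T,\xi).
\end{equation}
This is a symbol with constant coefficients, whose values are linear forms in $\Theta$.

Let $\Gamma\bar z$ denote the antisymmetric part of $\nabla\bar z$ if $a=1$, and the symmetric part if $a=0$. In both cases, $z\in V^1$ and $\Gamma\bar z=0$ imply $z=0$.

\begin{theorem}\label{t:rel}
There are integers $r(R,d)$ and a residual set $\cG_0\subset\cF^\infty$ such that the following hold for $f\in\cG_0$ and all $R>\|f\|_0$.

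a) For every configuration, the differentials of its relations span a real vector space of dimension less than $r(R,d)$.

b) If $z\ne z'$ are states, then $\Gamma(\bar z-\bar z')$ does not vanish to infinite order at any point of $\Omega$.
\end{theorem}

\begin{proof}
a) Fix an integer $r=r(R,d)>16d_0+10(n+1+d)$. Let $F=(F_1,\dots,F_r)$ be polynomials as above, involving derivatives of order at most $K$, and let $p,l\in\N$. The truncations $(dF_j)_{\ge-p}$ lie in a fixed finite-dimensional space $\mathcal Y$ spanned by homogeneous terms. We fix a norm on it. Let $\mathcal B$ be the set of $f\in\cF^\infty$ with $\|f\|_0<R$ that have a configuration satisfying $\dist(x_0,\pp\Omega)\ge1/l$, $|y|\le l$, and
\begin{equation}\label{e:bad}
F=0,\qquad|(c\cdot dF)_{\ge-p}|\ge|c|/l\quad\text{for all }c\in\R^r .
\end{equation}
Finitely many linearly independent symbols have linearly independent truncations for large $p$. So every force for which a) fails belongs to one of the countably many sets $\mathcal B$. By Proposition~\ref{p:basic}b) and d), each $\mathcal B$ is relatively closed in $\{\|f\|_0<R\}$. It remains to show that it has no interior point.

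Let $f_0\in\mathcal B$ and $\Omega'=\{\dist(x,\pp\Omega)\ge1/l\}$. Choose a finite $H\subset\Z^n\setminus\{0\}$ such that no nonzero element of $\mathcal Y$ vanishes on $iH$. Take $s$ large in terms of $K$ and $p$, in particular $s\ge8(p+1)$. We show that for all large $N$ there is $\Theta$ with $f_0+g_\Theta\notin\mathcal B$. This suffices, because $g_\Theta\to0$ in $C^{s-1}$ and $s$ is arbitrarily large.

Choose an $\eps^{5/4}$-net of $\Omega'\times[0,\tau]\times\{|y|\le l\}$. A \emph{model} is a pair of solutions from $\mathcal N$ together with a point $(x',T',y')$ of this net. The number of models is at most
\begin{equation}\label{e:count}
C\eps^{-2d_0-\frac54(n+1+d)} .
\end{equation}
For each model, let $F'$ be the value of $F$, and let $dF'$ be given by \eqref{e:dF} with $\sigma$ truncated at degree $-s/2$. This truncation does not affect the terms of degree at least $-p$. Define a real linear map into $\R^r$ by
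\[
\mathcal M\Theta=\frac\eps N\re\sum_{\eta\in H}e^{iN\eta\cdot x'}dF'(iN\eta)\Theta_\eta .
\]

Suppose that $f_0+g_\Theta\in\mathcal B$, and approximate a configuration satisfying \eqref{e:bad} by a model, using Proposition~\ref{p:net}. By part i) of that proposition, for large $N$,
\begin{equation}\label{e:model}
|(c\cdot dF')_{\ge-p}|\ge|c|/(2l)\quad\text{for all }c\in\R^r .
\end{equation}
By part ii) and Taylor's formula, whose quadratic remainder is $O(\eps^2N^{2K})$,
\begin{equation}\label{e:slab}
|F'+\mathcal M\Theta|\le C\eps^{5/4}.
\end{equation}

Now fix a model satisfying \eqref{e:model}. The dilation $\xi\mapsto N\xi$ acts on $\mathcal Y$ with inverse of norm at most $CN^p$. Hence, for $|c|=1$,
\[
\sup_{|\Theta|\le1}c\cdot\mathcal M\Theta=\frac\eps N\Big(\sum_{\eta\in H}|c\cdot dF'(iN\eta)|^2\Big)^{1/2}\ge\frac\eps N\big(C^{-1}N^{-p}-CN^{-p-1}\big).
\]
So for large $N$, the map $\mathcal M$ has $r$ singular values of size at least $C^{-1}\eps N^{-p-1}$. The set of $\Theta$ in the unit ball that satisfy \eqref{e:slab} therefore has measure at most
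\[
C\big(\eps^{1/4}N^{p+1}\big)^r\le C\eps^{r/8}.
\]
By \eqref{e:count} and the choice of $r$, the union of these sets has measure tending to zero. Any $\Theta$ outside the union has $f_0+g_\Theta\notin\mathcal B$.

b) Fix $R$ and $l$. Consider the forces with $\|f\|_0<R$ for which there are $u,v\in\cK_R(f)$ such that $\|u(0)-v(0)\|_1\ge1/l$ and $\Gamma(\bar u(0)-\bar v(0))$ vanishes to infinite order at a point of $\Omega'$. This set is again relatively closed. It contains none of the forces in Proposition~\ref{p:basic}e), and these are dense in $\cF^\infty$.
\end{proof}

\subsection{Independence of the responses}\label{ss:indep}

We now apply Theorem~\ref{t:rel} to relations that come from the response symbol itself.

\begin{theorem}\label{t:indep}
Let $f\in\cG_0$, $R>\|f\|_0$, $u,v\in\cK_R(f)$ and $T\in[0,\tau]$. Let $z_1,\dots,z_q$ be distinct states of the form $u(\omega T)$ or $v(\omega T)$, with $\omega\in\Q\cap[0,1]$. Then for every probe the symbols $e\cdot\sigma[z_i](x_0,\xi)$, $1\le i\le q$, are linearly independent.
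\end{theorem}

\begin{remark}
The proof shows that a linear dependence can be transported along null lines, with the coefficient of $z_i$ carried by the connection $\nabla+c_0\bar z_i$. Transport around a small loop multiplies that coefficient by the vorticity of $z_i$, and this separates the states. For ML-$\alpha$ we have $c_0=0$, and the strain takes the place of the vorticity.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:indep}]
Take $x_0=0$. For $\zeta\in\cZ$, let $\cW_\zeta$ be the space of $q$-tuples $m=(m_i)$ of complex distributions supported at $0$ such that
\begin{equation}\label{e:W}
\sum_iE_j^\zeta[z_i]\,m_i=0\qquad\text{for all }j\ge0 .
\end{equation}
Suppose that $\sum_ic_i\,e\cdot\sigma[z_i](0,\xi)=0$. Choose $\zeta$ with $e\cdot\zeta\ne0$. Lemma~\ref{l:null}b) shows that $(c_i\delta_0)\in\cW_\zeta$. We must deduce that all $c_i$ vanish.

\emph{Step 1: transport.} Let $m\in\cW_\zeta$ for some $\zeta\in\cZ$, and let $\zeta'\in\cZ\setminus\{\zeta\}$. The notation $D$, $U_i$, $\tilde\phi$ refers to $\zeta$, and we write $E^i=E^\zeta[z_i]$ and $\phi_{ij}=E_j^{\zeta'}[z_i]$. We claim that, as formal series in $h$,
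\begin{equation}\label{e:transport}
\sum_iE^i\,\tilde\phi_{ij}\,m_i=0\qquad\text{for all }j\ge0 .
\end{equation}

Let $y$ list the real and imaginary parts of the finitely many coefficients of $m$. For every monomial $\varphi(x)$ and every $j$, the real and imaginary parts of $\sum_i\langle m_i,\varphi E_j^\zeta[z_i]\rangle$ are relations of the configuration $(u,v,0,T,y)$. By Theorem~\ref{t:rel}a), their differentials lie in one finite-dimensional space. In particular, their degrees are bounded above independently of $j$.

Make the substitution \eqref{e:plane} with $(\zeta',\zeta)$ in place of $(\zeta,\zeta^*)$. Symbols then take values in the ring $\FF$ of Lemma~\ref{l:exp}, and $\varpi:=\xi\cdot\zeta=(\zeta\cdot\zeta')\rho$. The variation of $U_i$ in the direction of the response is $e^{\xi\cdot x}\mu_i$, where by Lemma~\ref{l:null}b)
\begin{equation}\label{e:mu}
\mu_i=\frac{\zeta\cdot\sigma[z_i]\Theta}{2\nu}=c'\rho^{-\kappa}\sum_j\phi_{ij}\lambda^{-1-\kappa-j}+O(\rho^{-\kappa-1}),\qquad c'\ne0 .
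\end{equation}
Exponentials are understood as formal Taylor series. Only finitely many $x$-derivatives at $0$ enter any pairing with $m_i$.

Let $\dot E^i$ be the corresponding variation of $E^i$. The differentials above are, up to numerical factors, the coefficients of the powers of $h$ in $\sum_i\langle m_i,\varphi\dot E^i\rangle$. Thus this series is bounded in the sense of Lemma~\ref{l:exp}.

The variation of $\tilde U_i$ is $e^{\xi\cdot x-\varpi h}\tilde\mu_i$. Differentiating \eqref{e:ode} gives
\[
\big(\pp_h^2-a\tilde U_i\pp_h-b(\pp_h\tilde U_i)\big)\dot E^i=e^{\xi\cdot x-\varpi h}\big(a\tilde\mu_i\pp_hE^i+bE^i(\pp_h-\varpi)\tilde\mu_i\big),
\]
with zero Cauchy data at $h=0$. Conjugation by $e^{-\varpi h}$ turns the operator on the left into $\varpi^2$ plus terms of lower order in $\varpi$. A Neumann series in $\varpi^{-1}$ therefore gives a particular solution $e^{\xi\cdot x-\varpi h}G_i$, where $G_i$ is bounded and
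\begin{equation}\label{e:G}
G_i=-b\varpi^{-1}E^i\tilde\mu_i+O(\rho^{-\kappa-2}).
\end{equation}
Hence $\dot E^i=e^{\xi\cdot x}(e^{-\varpi h}G_i+G_i^0)$, where $G_i^0$ solves the homogeneous equation with Cauchy data $-G_i$ and $-(\pp_h-\varpi)G_i$. The homogeneous equation does not involve $\xi$, so $G_i^0$ is bounded as well.

Pairing with $\varphi e^{\xi\cdot x}m_i$ raises degrees by at most the order of $m_i$. It follows that
\[
X=\sum_i\langle m_i,\varphi e^{\xi\cdot x}G_i\rangle\qquad\text{and}\qquad e^{-\varpi h}X
\]
are both bounded. By Lemma~\ref{l:exp}, $X=0$. Since $\varphi$ is arbitrary, $e^{\xi\cdot x}\sum_iG_im_i=0$, and so $\sum_iG_im_i=0$. Now take the coefficient of $\rho^{-\kappa-1}\lambda^{-1-\kappa-j}$, using \eqref{e:mu}, \eqref{e:G} and $b\ne0$. This gives \eqref{e:transport}.

\emph{Step 2: the connection.} Put $c_0=a/(2\nu(2+\kappa))$. From \eqref{e:ode},
\[
E^i=\frac{h^{1+\kappa}}{(1+\kappa)!}\big(1+c_0(\zeta\cdot\bar z_i)h+\cdots\big).
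\]
The lowest coefficient of \eqref{e:transport} says that $m\in\cW_{\zeta'}$. So all the spaces $\cW_\zeta$ coincide, and we call them $\cW$. The next coefficient is
\[
\sum_i\big(c_0(\zeta\cdot\bar z_i)\phi_{ij}-D\phi_{ij}\big)m_i=0 .
\]
Adding $D\sum_i\phi_{ij}m_i=0$, we find that $(Dm_i+c_0(\zeta\cdot\bar z_i)m_i)_i\in\cW$. Since $\cZ$ spans $\CC^n$, the space $\cW$ is invariant under the operators
\[
\mathcal D_km=\big(\pp_km_i+c_0(e_k\cdot\bar z_i)m_i\big)_i,\qquad k=1,\dots,n .
\]

\emph{Step 3: multiplication.} We show that $\cW$ is invariant under multiplication of the $i$-th component by any fixed entry of $\Gamma\bar z_i$. If $a=1$, this operation is a multiple of a commutator $[\mathcal D_k,\mathcal D_l]$. For ML-$\alpha$, equation \eqref{e:ode} gives $E^i=\frac{h^2}2(1-\frac1{24}(DU_i)h^2+\cdots)$, so the third coefficient of \eqref{e:transport} is
\[
\sum_i\big(\tfrac12D^2\phi_{ij}-\tfrac1{24}(DU_i)\phi_{ij}\big)m_i=0 .
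\]
In this case $m$, $Dm$ and $D^2m$ belong to $\cW$, so the Leibniz rule gives $\sum_i(D^2\phi_{ij})m_i=0$. Hence $((DU_i)m_i)_i\in\cW$. As $\zeta$ varies, the functions $DU_i$ span the entries of the trace-free symmetric matrix $\Gamma\bar z_i$, with coefficients independent of $i$.

\emph{Step 4: separation.} Taking commutators with the $\mathcal D_k$, we see that $\cW$ is invariant under multiplication by all derivatives of these entries. It is therefore invariant under multiplication by every polynomial $\pi$ in them. Apply this to $(c_i\delta_0)$, and use \eqref{e:W} with $j=0$. We obtain
\[
\sum_ic_i\,\pi\big((\pp^\gamma\Gamma\bar z_i(0))_\gamma\big)=0\qquad\text{for every }\pi .
\]
By Theorem~\ref{t:rel}b), the $q$ Taylor series appearing here are distinct. Choosing $\pi$ equal to one at the $i$-th series and zero at the others gives $c_i=0$.
\end{proof}

\section{Determining operators of rank one}\label{s:det}

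For $R\in\N$, let $\tau(R)$ be as in Proposition~\ref{p:basic}, and put $k=k(R)=2r(R,n)$.

\begin{theorem}\label{t:main}
Consider any of the models in Table~\ref{t:spec}, on a domain as in \S\ref{s:prelim}, and let $s\in\N_0\cup\{\infty\}$.

a) There is a residual set $\cG\subset\cF^s$ with the following property. Let $f\in\cG$, $R>\|f\|_0$ and $u,v\in\cK_R(f)$. Suppose that for some probe $\ell$ and some $T\in(0,\tau(R)]$,
\begin{equation}\label{e:readings}
\ell\big(u(jT/k)\big)=\ell\big(v(jT/k)\big),\qquad j=1,\dots,k .
\end{equation}
Then either $u=v$, or both $u$ and $v$ are steady.

b) For each probe $\ell$ there is a residual set $\cG_\ell\subset\cG$ such that, for $f\in\cG_\ell$, the probe $\ell$ takes distinct values at distinct steady states. For these forces, \eqref{e:readings} implies $u=v$.
\end{theorem}

\begin{remark}
Some condition on $f$ is necessary. The NSE on $\TT^2$ have smooth forces with two distinct steady states~\cite{Yu65}. The difference of these states vanishes at a maximum point of its stream function, and a translation moves that point to $x_0$. After the rescaling $u\mapsto lu(lx)$, $f\mapsto l^3f(lx)$, the two states agree, in both components, on a grid of $l^2$ nodes.
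\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:main}]
a) First let $f\in\cG_0$. Suppose that \eqref{e:readings} holds, that $u\ne v$, and that $u$ is not steady. Put $t_j=jT/k$. With $y=e$, the polynomials $F_j=e\cdot(\bar u-\bar v)(x_0,t_j)$ are relations, and
\[
dF_j=e\cdot\sigma[u(t_j)](x_0,\xi)-e\cdot\sigma[v(t_j)](x_0,\xi).
\]
Form the graph whose vertices are the distinct states among the $u(t_j)$ and $v(t_j)$, with an edge joining $u(t_j)$ to $v(t_j)$ for each $j$. By Proposition~\ref{p:basic}c), it has at least $k$ vertices, and each component has at least two. By Theorem~\ref{t:indep}, the dimension of the span of the $dF_j$ is the number of vertices minus the number of components. This is at least $k/2=r(R,n)$, which contradicts Theorem~\ref{t:rel}a).

Now fix $R$ and $l$. Consider the set of $f\in\cF^s$ with $\|f\|_0<R$ for which \eqref{e:readings} holds with some $u,v\in\cK_R(f)$, $\ell$ and $T$ satisfying
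\[
\min\big\{T,\ \dist(x_0,\pp\Omega),\ \|u(0)-v(0)\|_1,\ \|u(\tau)-u(0)\|_1\big\}\ge1/l .
\]
By Proposition~\ref{p:basic}b), this set is relatively closed. It misses $\cG_0$, which is dense in $\cF^s$, so it is nowhere dense. Let $\cG$ be the complement of the union of these sets.

b) Let $\mathcal E$ be the set of $f\in V^0$ with $\|f\|_0<R$ that have steady states $u,v\in\cK_R(f)$ with $\|u-v\|_1\ge1/l$ and $\ell(u)=\ell(v)$. It is relatively closed in $\{\|f\|_0<R\}$. So it suffices to show that $\mathcal E$ contains no nonempty open subset of $\cF^\infty$. Suppose that it contains $O\cap\cF^\infty$, where $O\neq\emptyset$ is open in some $\cF^{s'}$ with $s'<\infty$.

We begin as in~\cite{FT77}. The map $u\mapsto\nu Au+B(u,u)$ from $H^{s'+2}\cap V^1$ to $\cF^{s'}$ is smooth and Fredholm of index zero. By elliptic regularity it is proper on $\{\|u\|_1\le R\}$. By the Sard-Smale theorem~\cite{Sm65}, its regular values are dense. After shrinking $O$, we may therefore assume that for $f\in O$ all steady states of norm at most $R$ lie on finitely many disjoint smooth branches $u_i(f)$, with invertible linearizations $\mathcal L_i$.

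The finitely many closed sets $\{f:\ell(u_i(f))=\ell(u_j(f))\}$, $i\ne j$, cover $O\cap\cF^\infty$. So one of them has an interior point $f\in\cG_0$. Differentiating at $f$ gives
\[
\ell(\mathcal L_i^{-1}g)=\ell(\mathcal L_j^{-1}g)\qquad\text{for all }g\in\cF^\infty .
\]
Take the real and imaginary parts of $g=\Theta\nabla(\chi e^{iN\eta\cdot x})$, with $\chi=1$ near $x_0$. The inverses map $V^0$ boundedly into $V^2\subset C(\overline\Omega)$. Hence Lemma~\ref{l:param} gives
\[
e\cdot(\sigma[u_i]-\sigma[u_j])_{\ge-J}(x_0,iN\eta)\,\Theta=O(N^{1-J})\qquad\text{as }N\to\infty,
\]
for all $J$, $\eta$ and $\Theta$. So every homogeneous term of this symbol vanishes on $i\Z^n\setminus\{0\}$, and therefore identically. This contradicts Theorem~\ref{t:indep}, applied with a larger $R$ if necessary.
\end{proof}

\begin{corollary}\label{c:main}
Let $\ell$ be a probe and let $f\in\cG_\ell$.

a) Let $u,v$ be solutions on $[0,\infty)$, bounded in $V^1$, whose forces converge to $f$ in $V^0$ as $t\to\infty$. If $\ell(u(t)-v(t))\to0$, then $\|u(t)-v(t)\|_1\to0$.

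b) For the 2D NSE and for the $\alpha$ models, let $S(t)$ be the solution semigroup and $\mathcal A$ the global attractor. There are $k\in\N$ and $t_0>0$ such that, for every delay $t\in(0,t_0]$, the map
\[
\mathcal A\ni z\longmapsto\big(\ell(S(t)z),\ \ell(S(2t)z),\ \dots,\ \ell(S(kt)z)\big)\in\R^k
\]
is a homeomorphism onto its image.
\end{corollary}

\begin{proof}
a) Otherwise there are $t_j\to\infty$ with $\inf_j\|u(t_j)-v(t_j)\|_1>0$. By Proposition~\ref{p:basic}b), the translates $u(t_j+\cdot)$ and $v(t_j+\cdot)$ converge along a subsequence to distinct elements of some $\cK_R(f)$. These limits have the same signal, which contradicts Theorem~\ref{t:main}b).

b) The map is continuous on a compact set, and it is injective by Theorem~\ref{t:main}b).
\end{proof}

\section{Summary}\label{s:summ}

We showed that for a generic steady force, one velocity component at one point determines the long-time behavior of the two-dimensional Navier-Stokes equations and of three standard $\alpha$ models, at every Grashof number. The same holds in three dimensions for Navier-Stokes solutions with bounded enstrophy. In \S\ref{s:resp} we described the solutions driven by a small oscillating force in terms of a local response symbol. In \S\ref{s:gen} we proved that the symbols of distinct states are generically independent, and in \S\ref{s:det} we turned this into a delay embedding theorem. The size of the force enters only through the number and spacing of the readings.

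The results have some limitations. Genericity is in the sense of Baire, and we do not exhibit a particular good force. Unlike the Grashof number bounds of~\cite{JT93,HLT10}, Corollary~\ref{c:main} requires the forces to become steady, and we obtain no rate of convergence. The proof needs an observable that is sensitive to high frequencies, so it does not apply to a single Fourier mode. It also needs $b\ne0$, which excludes the simplified Bardina model, and we have not treated the Voight or MHD models.

\appendix
\section{Supporting results}\label{s:app}

\subsection{Standard properties of the models}\label{ss:standard}

We indicate how Proposition~\ref{p:basic} follows from the classical theory. For $n\le3$ and all four models, the Sobolev inequalities give
\begin{gather*}
\|B(u,v)\|_{-1/2}\le C\|u\|_1\|v\|_1,\qquad\|B(u,v)\|_0\le C\|u\|_{5/4}\|v\|_{5/4},\\
\|B(u,v)\|_0+\|B(v,u)\|_0\le C\|u\|_{7/4}\|v\|_1 .
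\end{gather*}
Also, $e^{-\nu tA}$ maps $V^\gamma$ to $V^{\gamma'}$ with norm at most $Ct^{-(\gamma'-\gamma)/2}$ for $\gamma'\ge\gamma$.

Part a) is the contraction argument for Duhamel's formula, using the first bound. Using the first two bounds in turn, a solution bounded in $V^1$ is bounded in $V^{7/4}$ after a unit of time. The equation then bounds $\pp_tu$ in $V^{-1/4}$, and b) follows from the Arzel\`a-Ascoli theorem.

By the third bound, the difference $w$ of two elements of $\cK_R(f)$ satisfies $\|\pp_tw+\nu Aw\|_0\le C(R)\|w\|_1$. A solution of this inequality that vanishes at one time vanishes identically~\cite{BT73}, which is the first claim in c). The second is a period bound of Yorke's type~\cite{Yo69}. If $u$ is not injective on $[0,\tau]$, it has a period $T\le\tau$. For any $t'$, the function $w=u-u(\cdot+t')$ then has zero time average. Expanding it in Fourier series in $t$ and in eigenfunctions of $A$ gives
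\[
\int_0^T\|w\|_1^2\,dt\le CT\int_0^T\|\pp_tw+\nu Aw\|_0^2\,dt\le C(R)\,T\int_0^T\|w\|_1^2\,dt .
\]
If $\tau$ is chosen small, then $w=0$, so $u$ is steady.

Part d) is the usual regularity for positive times~\cite{Te82}. Differentiating the equation in $t$ bounds $\pp_t^ju$ in $V^{7/4}$ for $j\le s$. Elliptic regularity for $A$ then bounds $\pp_t^ju$ in $H^l$ for $j+l\le s$.

On the torus, e) follows by the method of~\cite{FT89}. One repeats the contraction argument in the norm $\sup_t\|e^{tA^{1/2}}u(t)\|_2$, which is possible because $P$ and $\cS$ are bounded Fourier multipliers. In a bounded domain, e) is the interior spatial analyticity of strong solutions of the NSE with an analytic force~\cite{Ma67}.

\subsection{A covering lemma}

This is the smoothing argument of~\cite{EMZ00}, applied to an approximately invariant set.

\begin{lemma}\label{l:cover}
Let $X_1\subset X$ be a compact embedding of Banach spaces, let $\Pi\subset X$ be bounded, and let $S:\Pi\to X$ satisfy $\|Sz-Sz'\|_{X_1}\le L\|z-z'\|_X$. Suppose that every point of $\Pi$ lies within $\delta\in(0,1]$ of a point of $S(\Pi)$. Then $\Pi$ is covered by at most $C\delta^{-d}$ balls of radius $8\delta$ centered in $\Pi$. Here $d$ depends only on $L$ and the embedding, and $C$ depends in addition on a bound for the diameter of $\Pi$.
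\end{lemma}

\begin{proof}
Cover the ball of radius $L$ in $X_1$ by $2^d$ balls of radius $1/8$ in $X$. Suppose that $\Pi$ is covered by $M$ balls of radius $\varrho\ge8\delta$ centered in $\Pi$. Then $S(\Pi)$ is covered by $2^dM$ balls of radius $\varrho/8$. So $\Pi$ is covered by $2^dM$ balls of radius $\varrho/4$, and hence by as many balls of radius $\varrho/2$ centered in $\Pi$. Start with one ball and iterate until the radius is below $8\delta$.
\end{proof}

\subsection{A lemma on formal series}

Let $\FF$ be the ring of formal sums $\sum_{j\le j_0}p_j$, where $p_j$ is a homogeneous Laurent polynomial of degree $j$ in $(\rho,\lambda)$. Call $X\in\FF[[h]]$ \emph{bounded} if the degrees of its coefficients are bounded above. For bounded $X\ne0$, let $\deg X$ be the largest of these degrees.

\begin{lemma}\label{l:exp}
Let $\varpi\in\FF$ have degree one. If $X$ and $Y=e^{-\varpi h}X$ are both bounded, then $X=0$.
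\end{lemma}

\begin{proof}
The ring $\CC[\rho^{\pm1},\lambda^{\pm1}][[h]]$ has no zero divisors, so degrees of nonzero bounded series add under multiplication. We have $X\pp_hY-Y\pp_hX=-\varpi XY$. If $X\ne0$, then $Y\ne0$, and the right side has degree $\deg X+\deg Y+1$. The left side has degree at most $\deg X+\deg Y$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BT73} C. Bardos and L. Tartar. Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines. \emph{Arch. Rational Mech. Anal.} 50, 1973.
\bibitem{CHOT05} A. Cheskidov, D. D. Holm, E. Olson, and E. S. Titi. On a Leray-$\alpha$ model of turbulence. \emph{Proc. R. Soc. A} 461, 2005.
\bibitem{CJT97} B. Cockburn, D. A. Jones, and E. S. Titi. Estimating the number of asymptotic degrees of freedom for nonlinear dissipative systems. \emph{Math. Comp.} 66, 1997.
\bibitem{CJ26} M. F. Cortez and O. Jarr\'in. Mathematical study of a new Navier-Stokes-alpha model with nonlinear filter equation: regularity theory and refined time asymptotics. arXiv:2610.03386, 2026.
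\bibitem{EMZ00} M. Efendiev, A. Miranville, and S. Zelik. Exponential attractors for a nonlinear reaction-diffusion system in $\R^3$. \emph{C. R. Acad. Sci. Paris} 330, 2000.
\bibitem{FHT02} C. Foias, D. D. Holm, and E. S. Titi. The three dimensional viscous Camassa-Holm equations, and their relation to the Navier-Stokes equations and turbulence theory. \emph{J. Dynam. Differential Equations} 14, 2002.
\bibitem{FK95} C. Foias and I. Kukavica. Determining nodes for the Kuramoto-Sivashinsky equation. \emph{J. Dynam. Differential Equations} 7, 1995.
\bibitem{FP67} C. Foias and G. Prodi. Sur le comportement global des solutions non-stationnaires des \'equations de Navier-Stokes en dimension 2. \emph{Rend. Sem. Mat. Univ. Padova} 39, 1967.
\bibitem{FT77} C. Foias and R. Temam. Structure of the set of stationary solutions of the Navier-Stokes equations. \emph{Comm. Pure Appl. Math.} 30, 1977.
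\bibitem{FT84} C. Foias and R. Temam. Determination of the solutions of the Navier-Stokes equations by a set of nodal values. \emph{Math. Comp.} 43, 1984.
\bibitem{FT89} C. Foias and R. Temam. Gevrey class regularity for the solutions of the Navier-Stokes equations. \emph{J. Funct. Anal.} 87, 1989.
\bibitem{FR01} P. K. Friz and J. C. Robinson. Parametrising the attractor of the two-dimensional Navier-Stokes equations with a finite number of nodal values. \emph{Physica D} 148, 2001.
\bibitem{HLT10} M. Holst, E. Lunasin, and G. Tsogtgerel. Analysis of a general family of regularized Navier-Stokes and MHD models. \emph{J. Nonlinear Sci.} 20, 2010.
\bibitem{HT97} M. Holst and E. S. Titi. Determining projections and functionals for weak solutions of the Navier-Stokes equations. \emph{Contemp. Math.} 204, 1997.
\bibitem{ILT06} A. A. Ilyin, E. M. Lunasin, and E. S. Titi. A modified-Leray-$\alpha$ subgrid scale model of turbulence. \emph{Nonlinearity} 19, 2006.
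\bibitem{JT93} D. A. Jones and E. S. Titi. Upper bounds on the number of determining modes, nodes, and volume elements for the Navier-Stokes equations. \emph{Indiana Univ. Math. J.} 42, 1993.
\bibitem{KKZ23} V. Kalantarov, A. Kostianko, and S. Zelik. Determining functionals and finite-dimensional reduction for dissipative PDEs revisited. \emph{J. Differential Equations} 345, 2023.
\bibitem{Ku92} I. Kukavica. On the number of determining nodes for the Ginzburg-Landau equation. \emph{Nonlinearity} 5, 1992.
\bibitem{KR04} I. Kukavica and J. C. Robinson. Distinguishing smooth functions by a finite number of point values, and a version of the Takens embedding theorem. \emph{Physica D} 196, 2004.
\bibitem{Ma67} K. Masuda. On the analyticity and the unique continuation theorem for solutions of the Navier-Stokes equation. \emph{Proc. Japan Acad.} 43, 1967.
\bibitem{NV20} R. Navarrete and D. Viswanath. Prevalence of delay embeddings with a fixed observation function. \emph{Physica D} 414, 2020.
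\bibitem{Ro05} J. C. Robinson. A topological delay embedding theorem for infinite-dimensional dynamical systems. \emph{Nonlinearity} 18, 2005.
\bibitem{SYC91} T. Sauer, J. A. Yorke, and M. Casdagli. Embedology. \emph{J. Statist. Phys.} 65, 1991.
\bibitem{Sm65} S. Smale. An infinite dimensional version of Sard's theorem. \emph{Amer. J. Math.} 87, 1965.
\bibitem{SU87} J. Sylvester and G. Uhlmann. A global uniqueness theorem for an inverse boundary value problem. \emph{Ann. of Math.} 125, 1987.
\bibitem{Ta81} F. Takens. Detecting strange attractors in turbulence. In \emph{Lecture Notes in Math.} 898, Springer, 1981.
\bibitem{Te82} R. Temam. Behaviour at time $t=0$ of the solutions of semi-linear evolution equations. \emph{J. Differential Equations} 43, 1982.
\bibitem{Te88} R. Temam. \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}. Springer, 1988.
\bibitem{Yo69} J. A. Yorke. Periods of periodic solutions and the Lipschitz constant. \emph{Proc. Amer. Math. Soc.} 22, 1969.
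\bibitem{Yu65} V. I. Yudovich. Example of the generation of a secondary stationary or periodic flow when there is loss of stability of the laminar flow of a viscous incompressible fluid. \emph{J. Appl. Math. Mech.} 29, 1965.
\end{thebibliography}

\end{document}
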